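\documentclass[a4paper,onecolumn,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newenvironment{pf}[1][Proof]{\par{\it\bfseries #1.}}{\hfill$\Box$\par\medskip}

\title{\bf Uniqueness, monotonicity and precursor overshoot of shock profiles for the radiating gas with exact radiative transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of shock profiles for the Euler equations of a polytropic gas coupled with the gray equation of radiative transfer, without the Eddington approximation. For every adiabatic exponent and every Mach number, the profile is unique up to translation among bounded entropy solutions, its density is strictly monotone, and it contains at most one subshock. This includes the profiles with a Zel'dovich spike. For strong shocks in a gas with $\gamma<2$, we prove that the temperature in front of the subshock exceeds the final temperature, and we compute the excess. Thus a classical bound of Zel'dovich fails for the transfer equation, as Drake predicted. We also prove the anti-diffusive behavior of the radiation predicted by McClarren and Drake. The proofs rest on a scalar equation with convolution, a maximum principle for unimodal functions, and an $L^1$-estimate.
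\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with shock profiles of the following system for a radiating gas in slab geometry:
\begin{equation}\label{eq-sys}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=0,\\
\left(\rho e+\frac12\rho u^2\right)_t+\left(\rho ue+\frac12\rho u^3+pu+q\right)_x=0,\\[1mm]
\mu I_x=\kappa(\rho,\theta)\left(\frac{\sigma}{\pi}\theta^4-I\right),\qquad q=2\pi\int_{-1}^1\mu I\dd\mu .
\end{cases}
\end{equation}
Here $\rho$, $u$ and $\theta$ are the density, velocity and temperature, $I$ is the intensity of radiation with direction cosine $\mu\in[-1,1]$, and $q$ is the radiative flux. The constant $\sigma$ is positive, and the absorption coefficient $\kappa$ is any positive continuous function. The gas is polytropic:
\begin{equation}
p=R\rho\theta,\qquad e=\frac{R\theta}{\gamma-1},\qquad S=R\log\frac{\theta^{1/(\gamma-1)}}{\rho},\qquad \gamma>1.
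\end{equation}
By Galilean invariance we may assume that the shock is at rest. We prescribe
\begin{equation}\label{eq-far}
(\rho,u,\theta)(x)\to(\rho_\pm,u_\pm,\theta_\pm)\quad\text{as } x\to\pm\infty,
\end{equation}
where the end states satisfy the Rankine--Hugoniot conditions with zero speed and $u_->u_+>0$. The Mach number $M=u_-/\sqrt{\gamma R\theta_-}$ is then larger than one.

By a \emph{shock profile} we mean a bounded, time-independent weak solution of \eqref{eq-sys}--\eqref{eq-far}, with $\rho$ and $\theta$ bounded away from zero, which satisfies the entropy inequality
\begin{equation}\label{eq-ent}
(\rho uS)_x+\frac{q_x}{\theta}\ge0 .
\end{equation}
The inequality makes sense because $q_x$ is bounded. No further regularity is assumed. A discontinuity of a profile is called a \emph{subshock}. There are two cases:
\begin{equation*}
\begin{aligned}
&(a)\ \ \gamma(3-\gamma)M^2\le 3\gamma-1,\\
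&(b)\ \ \gamma(3-\gamma)M^2> 3\gamma-1.
\end{aligned}
\end{equation*}
Conservation of mass and momentum makes $\theta$ a function of $u$. In case $(a)$ this function is monotone on $[u_+,u_-]$. In case $(b)$ it has an interior maximum, and one expects a peak of temperature, the Zel'dovich spike. For $\gamma=5/3$, case $(b)$ already occurs when $M^2>9/5$.

The physical theory is due to Zel'dovich \cite{Z57}, Raizer \cite{R57}, and Heaslet and Baldwin \cite{HB}; see also \cite{VK,ZR}. It replaces the transfer equation by an elliptic equation for $q$, as in the Eddington approximation. In that theory the density increases through the wave and there is at most one subshock. The temperature in front of the subshock, called the precursor temperature, never exceeds $\theta_+$, and the spike of a very strong shock has height $(3-\gamma)\theta_+$. Drake in \cite{Drake} argued that for the true transfer equation the precursor temperature does exceed $\theta_+$, in an ``adaptation zone'' next to the subshock. McClarren and Drake in \cite{MD} predicted that the radiation energy is not monotone, so that radiation flows up its own gradient. Ferguson, Morel and Lowrie in \cite{FML} found numerical evidence for both effects, in a model which also retains the radiation pressure.

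Most of the mathematical work concerns the elliptic approximation. For the scalar model of Hamer \cite{Hamer}, profiles were studied by Schochet and Tadmor in \cite{ST} and by Kawashima and Nishibata in \cite{KN}, and the $L^1$ theory is presented by Serre in \cite{Serre}. Chmaj in \cite{Chmaj} constructed traveling waves of this scalar model with a general kernel. For the Euler equations with elliptic coupling, Lin, Coulombel and Goudon in \cite{LCG} obtained smooth profiles of small amplitude. Lattanzio, Mascia and Serre in \cite{LMS} treated small shocks of general hyperbolic-elliptic systems by reduction to a scalar equation. Coulombel, Goudon, Lafitte and Lin in \cite{CGLL} constructed large profiles with a spike, and Mascia in \cite{Mascia} analyzed shocks of all sizes. For the stability of small profiles we refer to Nguyen, Plaza and Zumbrun \cite{NPZ} and to the recent paper of Cheng and Eun \cite{CE}. The results for the Euler equations rely on ordinary differential equations for the profile, which are not available for \eqref{eq-sys}. To our knowledge, uniqueness and monotonicity of strong profiles of \eqref{eq-sys}, and the two predictions above, have remained open.

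The purpose of this paper is to settle these questions. We take our method from Zhang and Zhu \cite{ZZ}, who studied planar rarefaction waves of the Hamer model on a half space. They eliminate the flux and write the one-dimensional problem as $U_t+f(U)_x+U-KU=0$, with a positive kernel obtained by reflection. Monotonicity of the wave then follows from the maximum principle, and an $L^1$-estimate follows from a sign multiplier. In the optical depth $\tau$, the profile equations of \eqref{eq-sys} have a similar form,
\begin{equation}\label{eq-intro}
G(u)_\tau+b(u)-K*b(u)=0,
\end{equation}
where $G$ is concave and $K$ is a positive kernel of mass one.

Three difficulties arise. The first is that $b$ is not monotone in case $(b)$, so that the derivative of \eqref{eq-intro} obeys no maximum principle. We apply the maximum principle to the flux instead. The flux solves the Eddington equation with an additional nonlocal term whose kernel $N$ is log-convex (Lemma \ref{lem-N}). The function $N$ is classical in neutron transport \cite{CHP}. We test this equation with the difference between the flux and its projection onto unimodal functions, where the projection is taken with the weight $N$ (Proposition \ref{prop-mono}). The construction of such projections by convex minorants comes from isotonic regression \cite{BBBB}, and testing with a projection is a known way to prove the invariance of convex sets \cite{Ouh}.

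The second difficulty is that in case $(b)$ the $L^1$ method of Kruzhkov \cite{Kru} does not apply to an arbitrary pair of solutions. We show that it does apply once both solutions are translated so that their temperature maxima coincide (Proposition \ref{prop-uniq}). The third difficulty is that the overshoot of the precursor is invisible at leading order. We extract it from the singularity of $N$ at the origin.

The plan of the paper is the following. In Section \ref{sec-2} we derive the scalar equation and state the main theorems. In Section \ref{sec-3} we prove monotonicity and uniqueness, include a short construction of the profile so that the paper is self-contained, and then study weak and strong shocks.

\textbf{Notations.} The letters $C$ and $c$ stand for positive constants which may change from line to line. The symbol $*$ is convolution on $\R$, and integrals without limits are over $\R$. One-sided limits are written $u(\tau\pm)$. The exponential integrals are $E_j(z)=\int_0^1\mu^{j-2}\ee^{-z/\mu}\dd\mu$.

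\section{Preliminaries and main theorems}\label{sec-2}
\subsection{Preliminaries}

Let $m=\rho_\pm u_\pm$ and $\Pi=mu_\pm+p_\pm$. From now on we measure $u$, $\rho$ and $R\theta$ in the units $\Pi/m$, $m^2/\Pi$ and $\Pi^2/m^2$, and we measure $4\pi I$ and $q$ in the unit $\Pi^2/m$. The rescaled quantities are still denoted by $u,\rho,\theta,I,q$. For a profile, the first two equations of \eqref{eq-sys} become
\begin{equation}
\rho=\frac1u,\qquad \theta=\Theta(u):=u(1-u).
\end{equation}
In particular $u$ takes its values in a compact subset of $(0,1)$. We set
\begin{equation}
\beta=\frac{4\sigma\Pi^6}{R^4m^7},\qquad b(v)=\beta\,\Theta(v)^4,\qquad B=b(u),\qquad B_\pm=b(u_\pm).
\end{equation}

The optical depth $\tau=\int_0^x\kappa\dd x$ is a bi-Lipschitz function of $x$, and $x$ is recovered from $u(\tau)$ by $\mathrm{d}x=\mathrm{d}\tau/\kappa$. We use $\tau$ as the independent variable. The only bounded solution of $\mu I_\tau=B-I$ is $I=\int_0^\infty\ee^{-s}B(\tau-\mu s)\dd s$. Hence
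\begin{equation}
J:=\frac12\int_{-1}^1I\dd\mu=K*B,\qquad Q:=-q=g*B,\qquad P:=\frac12\int_{-1}^1\mu^2I\dd\mu=\ell*B,
\end{equation}
where
\[
K(\tau)=\tfrac12E_1(|\tau|),\qquad g(\tau)=-\tfrac12\sgn(\tau)E_2(|\tau|),\qquad \ell(\tau)=\tfrac12E_3(|\tau|).
\]
The function $J$ is proportional to the radiation energy. The kernels $K$ and $\ell$ are positive, with integrals $1$ and $1/3$. The kernel $g$ is odd and $|g|\le K$. Moreover $\ell'=g$ and $g'=K-\delta_0$. Therefore $J$ is continuous and
\begin{equation}\label{eq-mom}
P'=Q,\qquad Q'=J-B,\qquad |Q'|\le\beta .
\end{equation}

Put $c_v=1/(\gamma-1)$. The energy flux of the gas is $c_v\Theta(u)+u-u^2/2$, and $Q\to0$ at infinity by \eqref{eq-far}. The energy equation is thus the integrated form of \eqref{eq-intro},
\begin{equation}\label{eq-scalar}
G(u)=Q=g*b(u),
\end{equation}
where
\begin{equation}
G(v)=a(v-u_+)(u_--v)=G_*-a(v-u_*)^2,\qquad a=c_v+\frac12,\qquad u_*=\frac{\gamma}{\gamma+1}>\frac12 .
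\end{equation}
The flow is supersonic for $u>u_*$ and subsonic for $u<u_*$. Since $u_-=\gamma M^2/(1+\gamma M^2)$ and $u_+=2u_*-u_-$, case $(a)$ means $u_+\ge1/2$ and case $(b)$ means $u_+<1/2$.

We call $u$ an \emph{admissible solution} if it takes values in a compact subset of $(0,1)$, is right continuous with left limits, satisfies $u(\tau-)\ge u(\tau)$ for all $\tau$, and solves \eqref{eq-scalar}. Because $u$ has no upward jumps,
\begin{equation}\label{eq-ivt}
\tau_1<\tau_2,\quad u(\tau_1)<u_*<u(\tau_2)\quad\Longrightarrow\quad Q=G_*\text{ at some point of }(\tau_1,\tau_2).
\end{equation}
Because $Q$ is continuous, every jump of $u$ goes from a value $v\in(u_*,1)$ to $\bar v:=2u_*-v$. We note that
\begin{equation}\label{eq-hot}
\Theta(\bar v)-\Theta(v)=2(v-u_*)(2u_*-1)>0 .
\end{equation}
In particular $B_+>B_-$. For a continuous function $\varphi$ on $(0,1)$, let $\Sigma_\varphi(v)=\int_{u_*}^v\varphi(w)G'(w)\dd w$. We say that $\varphi$ is \emph{dissipative} if $\varphi(\bar v)\ge\varphi(v)$ for $u_*<v<1$. In that case
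\begin{equation}\label{eq-jump}
\Sigma_\varphi(\bar v)-\Sigma_\varphi(v)=\int_{u_*}^v\big(\varphi(\bar w)-\varphi(w)\big)G'(w)\dd w\le0,\qquad u_*<v<1 .
\end{equation}
By \eqref{eq-hot}, the function $-1/\Theta$ is dissipative, with strict inequality in \eqref{eq-jump}. The function $b\,\zeta'(G)$ is dissipative for every nondecreasing $\zeta\in C^1(\R)$.

\begin{lem}\label{lem-chain}
If $u$ is an admissible solution and $\varphi$ is dissipative, then
\begin{equation}\label{eq-chain}
\Sigma_\varphi(u(\tau_2))-\Sigma_\varphi(u(\tau_1))\le\int_{\tau_1}^{\tau_2}\varphi(u)Q'\dd\tau,\qquad \tau_1<\tau_2 .
\end{equation}
\end{lem}
\begin{pf}
By \eqref{eq-mom}, $Q$ has the right derivative $J-B$ at every point. Fix $\tau$ and let $s\downarrow\tau$. For $s$ close to $\tau$, $G'$ does not change sign between $u(\tau)$ and $u(s)$. This is also true when $u(\tau)=u_*$. Hence
\[
\Sigma_\varphi(u(s))-\Sigma_\varphi(u(\tau))=\big(\varphi(u(\tau))+o(1)\big)\big(Q(s)-Q(\tau)\big).
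\]
So $\Sigma_\varphi(u)-\int_0^\tau\varphi(u)Q'$ has right derivative zero everywhere. It has left limits, and by \eqref{eq-jump} it jumps only downward. Such a function is nonincreasing.
\end{pf}

\begin{lem}\label{lem-equiv}
After modification on a null set, the shock profiles are exactly the nonconstant admissible solutions. For each of them $Q\in H^1(\R)$.
\end{lem}
\begin{pf}
Up to an additive constant, $S/R$ equals $\Sigma_{1/\Theta}(u)$. Thus \eqref{eq-ent} is the inequality \eqref{eq-chain} with $\varphi=-1/\Theta$, for almost all $\tau_1<\tau_2$. For a profile, it follows that $\Sigma_{1/\Theta}(u)+C\tau$ agrees almost everywhere with a nondecreasing right continuous function. The map $v\mapsto(G(v),\Sigma_{1/\Theta}(v))$ is injective by the strict form of \eqref{eq-jump}, and $G(u)$ is continuous. Therefore $u$ has a right continuous representative with left limits. Its jumps are downward, again by \eqref{eq-jump}.

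Conversely, let $u$ be a nonconstant admissible solution. Lemma \ref{lem-chain} gives \eqref{eq-ent}, and it remains to prove \eqref{eq-far}. Set
\[
\Psi=\Sigma_b(u)-\frac12\,g*B^2,\qquad D(\tau)=\frac12\int K(z)\big(B(\tau-z)-B(\tau)\big)^2\dd z .
\]
Lemma \ref{lem-chain} gives, in the sense of distributions,
\[
\Psi'\le B(K*B-B)-\tfrac12(K*B^2-B^2)=-D .
\]
Since $\Psi$ is bounded, $D\in L^1(\R)$. The Cauchy--Schwarz inequality gives $Q^2\le2D$ and $(Q')^2\le2D$. So $Q\in H^1(\R)$, and $Q\to0$ at infinity. By \eqref{eq-ivt}, $u-u_*$ has a fixed sign near each of $\pm\infty$. Hence the limits $u(\pm\infty)$ exist and belong to $\{u_-,u_+\}$, and $\Psi(\pm\infty)=\Sigma_b(u(\pm\infty))$.

If $D=0$ almost everywhere, then $B$ is constant and $Q=0$. As $B_+\ne B_-$, this makes $u$ constant. Therefore $\Sigma_b(u(-\infty))>\Sigma_b(u(+\infty))$. Since $\Sigma_b(u_+)\le\Sigma_b(u_-)$, we get $u(\pm\infty)=u_\pm$.
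\end{pf}

The Eddington approximation is the relation $J=3P$. We next compute its exact error. Define, for $z>0$,
\begin{equation}\label{eq-defN}
N(z)=\frac12\int_0^1\frac{\ee^{-z/\nu}}{\nu^2\Delta(\nu)}\dd\nu,\qquad \Delta(\nu)=(1-\nu\operatorname{artanh}\nu)^2+\frac{\pi^2\nu^2}{4},
\end{equation}
and put $n=-N'>0$. By H\"older's inequality $N$ is strictly log-convex. The function $1/\Delta$ is positive and bounded on $(0,1)$ and equals $1+O(\nu^2)$. Hence, for every $\varepsilon>0$,
\begin{equation}\label{eq-Nbd}
c_\varepsilon\ee^{-(1+\varepsilon)z}\le N(z)\le\frac{C\ee^{-z}}{z},\qquad \int_r^\infty N\dd z=\frac12\log\frac1r+O(1)\quad(0<r\le4).
\end{equation}
In particular $\int_0^\infty z^2n\dd z=2\int_0^\infty zN\dd z<\infty$. We introduce
\begin{gather*}
\cN Q(\tau)=\int_0^\infty N(z)\big(Q(\tau-z)-Q(\tau+z)\big)\dd z,\\
\cE(Q,\psi)=\int(Q'\psi'+3Q\psi)\dd\tau+\frac12\iint n(|\tau-s|)\big(Q(\tau)-Q(s)\big)\big(\psi(\tau)-\psi(s)\big)\dd s\dd\tau .
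\end{gather*}
The form $\cE$ is bounded and coercive on $H^1(\R)$.

\begin{lem}\label{lem-N}
Every shock profile satisfies
\begin{equation}\label{eq-closure}
J=3P+\cN Q .
\end{equation}
For every Lipschitz function $\psi$ with compact support,
\begin{equation}\label{eq-weak}
\cE(Q,\psi)=-\int B\psi'\dd\tau .
\end{equation}
\end{lem}
\begin{pf}
The Fourier transforms of $\ell$, $g$ and $K$ are $\chi(\xi^2)$, $i\xi\chi(\xi^2)$ and $1-\xi^2\chi(\xi^2)$, where
\[
\chi(\lambda)=\int_0^1\frac{\mu^2\dd\mu}{1+\mu^2\lambda}=\frac1\lambda\Big(1-\frac{\arctan\sqrt\lambda}{\sqrt\lambda}\Big).
\]
The function $\chi$ is analytic in $\mathbb{C}\setminus(-\infty,-1]$. It has no zero there, because it is positive on $(-1,\infty)$ and is not real off the real axis. Also $\chi(0)=1/3$, $|\chi|\to\infty$ as $\lambda\to-1$, and $\lambda\chi\to1$ uniformly as $|\lambda|\to\infty$. Thus
\[
\Omega(\lambda):=\frac1\lambda\Big(\frac1{\chi(\lambda)}-3-\lambda\Big)
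\]
is analytic in the cut plane, is bounded near $-1$, and tends to zero at infinity. At $\lambda=-\nu^{-2}+i0$ with $0<\nu<1$, we have $\lambda\chi=1-\nu\operatorname{artanh}\nu+i\pi\nu/2$, and so $\operatorname{Im}\Omega=-\pi\nu/(2\Delta(\nu))$. Cauchy's formula gives
\[
\Omega(\lambda)=\int_0^1\frac{\mathrm{d}\nu}{\Delta(\nu)(1+\nu^2\lambda)},\qquad\text{hence}\qquad \xi^2\Omega(\xi^2)=2\xi\int_0^\infty N(z)\sin(\xi z)\dd z .
\]
Since $g$ is integrable and of bounded variation, the integral defining $\cN g$ converges in $L^1(\R)$. The last identity says that $\cN g$ and $K-3\ell$ have the same Fourier transform. Convolution with $B$ gives \eqref{eq-closure}.

Now let $k(z)=\int(Q(\tau+z)-Q(\tau))(\psi(\tau+z)-\psi(\tau))\dd\tau$. Then $|k(z)|\le C\min\{z^2,1\}$ and
\[
k'(z)=-\int\psi'(\tau)\big(Q(\tau-z)-Q(\tau+z)\big)\dd\tau .
\]
Therefore $-\int\psi'\,\cN Q\dd\tau=\int_0^\infty Nk'\dd z=\int_0^\infty nk\dd z$. Multiplying $B+Q'=3P+\cN Q$ by $-\psi'$ and integrating, we obtain \eqref{eq-weak}.
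\end{pf}

\subsection{Main theorems}

\begin{thm}\label{thm-1}
Let $\gamma>1$ and $M>1$ be arbitrary. Up to translation, the problem \eqref{eq-sys}--\eqref{eq-ent} has exactly one shock profile. After a translation it has the following properties.

$\mathrm{(i)}$ The velocity is strictly decreasing, and the density and pressure are strictly increasing. The flux $q$ is negative everywhere.

$\mathrm{(ii)}$ The flow is supersonic for $\tau<0$ and subsonic for $\tau>0$, and $u\in C^1(\R\setminus\{0\})$. In particular there is at most one subshock.

$\mathrm{(iii)}$ In case $(a)$, $\theta$ is strictly increasing. In case $(b)$, there is $\tau_0\ge0$ such that $\theta$ is strictly increasing on $(-\infty,\tau_0]$ and strictly decreasing on $[\tau_0,\infty)$, so that $\theta(\tau_0)>\theta_+$.
\end{thm}

\begin{thm}\label{thm-2}
Let the profile be normalized as in Theorem \ref{thm-1}.

$\mathrm{(i)}$ \emph{(Weak shocks)} Fix $\gamma$, and let $\beta$ lie in a compact subset of $(0,\infty)$. If $M-1$ is small enough, the profile is continuous.

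$\mathrm{(ii)}$ \emph{(Anti-diffusion)} If $4\beta\theta_+^3(1-2u_+)>a(u_--u_+)$, then $J(\tau)>J(+\infty)$ for arbitrarily large values of $\tau$. Hence $J$ is not monotone, although $q$ has one sign.

$\mathrm{(iii)}$ \emph{(Precursor overshoot)} Let $1<\gamma<2$ and $M_0^2>\frac{2\gamma-1}{\gamma(2-\gamma)}$, $M_0>0$. There is $\beta_0$ such that for $M\ge M_0$ and $\beta\ge\beta_0$ the profile has a subshock, and
\begin{equation}\label{eq-over}
\beta\big(\theta(0-)^4-\theta_+^4\big)=\frac{1-2u_+}{4}\log\beta+O(1)>0 .
\end{equation}
For each fixed $\tau\ne0$, as $\beta\to\infty$,
\begin{equation}\label{eq-outer}
\beta\big(\theta(\tau)^4-\theta_+^4\big)=\frac{1-2u_+}{2}\Big(\int_{|\tau|}^\infty N\dd z+3\min\{\tau,0\}\Big)+o(1).
\end{equation}
Both error terms are uniform in $M\ge M_0$. Finally, $\theta(0+)/\theta_+\to3-\gamma$ as $M\to\infty$ and $\beta\to\infty$.
\end{thm}

\begin{remark}
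If the physical upstream density and temperature are fixed, then $\beta$ is comparable to $M^5$. So $\mathrm{(i)}$ covers all sufficiently weak shocks, and $\mathrm{(ii)}$ and $\mathrm{(iii)}$ cover all sufficiently strong shocks when $\gamma<3$ and $\gamma<2$, respectively. By \eqref{eq-outer}, the part of the precursor where $\theta>\theta_+$ has an optical thickness which tends to the root $r$ of $\int_r^\infty N\dd z=3r$. This limit does not depend on the gas or on the shock.
\end{remark}

\begin{remark}
The model \eqref{eq-sys} neglects radiation pressure, scattering, and the dependence of $\kappa$ on frequency. We make no claim about these effects or about the time-asymptotic stability of the profile.
\end{remark}

\section{Structure of the shock profile}\label{sec-3}

Theorem \ref{thm-1} follows from Propositions \ref{prop-mono}, \ref{prop-uniq} and \ref{prop-exist} below. Theorem \ref{thm-2} is proved in Section \ref{sec-34}.

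\subsection{Monotonicity of the profile}

In this subsection $u$ is an arbitrary shock profile. We first apply the maximum principle to \eqref{eq-weak} at the lowest and at the highest values of $Q$.

\begin{lem}\label{lem-pos}
We have $Q\ge0$, and
\begin{equation}\label{eq-P}
B_+-3P(\tau)=3\int_\tau^\infty Q\dd s,\qquad 3\int Q\dd s=B_+-B_->0 .
\end{equation}
\end{lem}
\begin{pf}
For $k>0$ let $\zeta(r)=-(\min\{r+k,0\})^2$ and $\psi=\zeta(Q)$. Then $\psi$ is Lipschitz with compact support. The function $\varphi=b\,\zeta'(G)$ is dissipative and vanishes on $[u_+,u_-]$. Lemma \ref{lem-chain} gives
\[
\int B\psi'\dd\tau\ge\Sigma_\varphi(u_+)-\Sigma_\varphi(u_-)=0 .
\]
Since $\zeta$ is nondecreasing, $3\int Q\psi\dd\tau\le\cE(Q,\psi)\le0$. As $Q\psi>0$ where $Q<-k$, we get $Q\ge-k$. Let $k\to0$. The identities \eqref{eq-P} follow from $P'=Q$ and $3P(\pm\infty)=B_\pm$.
\end{pf}

\begin{lem}\label{lem-single}
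After a translation, $u\ge u_*$ on $(-\infty,0)$ and $u\le u_*$ on $[0,\infty)$. Moreover $Q(0)>0$.
\end{lem}
\begin{pf}
Suppose that $\tau_1<\tau_2$ and $u(\tau_1)<u_*<u(\tau_2)$. Choose $d>0$ such that $Q\le G_*-d$ within distance $d$ of $\tau_1$ and of $\tau_2$. For $0<k<d$ put
\[
\zeta(r)=(\max\{r-G_*+k,0\})^2,\qquad \psi=\zeta(Q)\mathbf 1_{(\tau_1,\tau_2)} .
\]
Then $\psi$ is Lipschitz, and $\psi\not\equiv0$ by \eqref{eq-ivt}.

In the double integral of $\cE(Q,\psi)$, the pairs with $|\tau-s|\le d$ give a nonnegative contribution. Indeed, if $\psi$ is nonzero at one of the two points, then both lie in $(\tau_1,\tau_2)$. For the other pairs we use $Q(\tau)-Q(s)\ge-k$ whenever $\psi(\tau)>0$. For small $k$ we obtain
\[
\cE(Q,\psi)\ge\big(3(G_*-k)-2kN(d)\big)\int\psi\dd\tau>0 .
\]
On the other hand, let $\varphi=b\,\zeta'(G)$ and $v=u_*+\sqrt{k/a}$. Then $\varphi$ vanishes outside $(\bar v,v)$, and $u(\tau_1)<\bar v<v<u(\tau_2)$. By \eqref{eq-chain} and \eqref{eq-jump},
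\[
\int B\psi'\dd\tau\ge\Sigma_\varphi(v)-\Sigma_\varphi(\bar v)\ge0 .
\]
This contradicts \eqref{eq-weak}. Placing the origin at $\inf\{\tau:u(\tau)<u_*\}$, we get the first assertion. Consequently
\begin{equation}\label{eq-branch}
u=u_*\mp\sqrt{(G_*-Q)/a}\qquad\text{for }\pm\tau>0,
\end{equation}
and on each half line $B$ is a continuous function of $Q$.

If $Q(0)=0$, take $\psi=\max\{Q-k,0\}$ with $k>0$. By \eqref{eq-branch}, the integral of $B\psi'$ over each half line vanishes. So $\cE(Q,\psi)=0$ and $Q\le k$. Then $Q\equiv0$, contrary to \eqref{eq-P}.
\end{pf}

We keep this normalization. We call a function \emph{unimodal} if it is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. By \eqref{eq-branch}, $u$ is monotone if and only if $Q$ is unimodal. The next lemma is where the log-convexity of $N$ is used.

\begin{lem}\label{lem-flat}
Let $W\in H^1(\R)$ be Lipschitz and unimodal, with $W(0)>0$. Suppose that $W$ is constant on $A=(\tau_1,\tau_2)$, where $0\le\tau_1<\tau_2<\infty$. Then there is a strictly increasing function $h$ on $A$, positive if $\tau_1=0$, such that
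\begin{equation}\label{eq-flat}
\cE(W,\psi)=\int_A\psi Nh\dd\tau
\end{equation}
for every Lipschitz function $\psi$ on $\R$ vanishing outside $A$. The integral converges absolutely.
\end{lem}
\begin{pf}
Let $w\ge0$ be the value of $W$ on $A$. Then
\[
\cE(W,\psi)=\int_A\psi(\tau)\Big(3w+\int_{\R\setminus A}n(|\tau-s|)\big(w-W(s)\big)\dd s\Big)\dd\tau .
\]
This converges absolutely, since $|\psi(\tau)||w-W(s)|\le C|\tau-s|^2$ for $\tau\in A$ and $s\notin A$. Integration by parts in $s$ gives \eqref{eq-flat} with
\[
h(\tau)=\frac{3w}{N(\tau)}+\int_{-\infty}^0|W'(s)|\frac{N(\tau-s)}{N(\tau)}\dd s-\int_0^{\tau_1}|W'(s)|\frac{N(\tau-s)}{N(\tau)}\dd s+\int_{\tau_2}^\infty|W'(s)|\frac{N(s-\tau)}{N(\tau)}\dd s .
\]
The first and last terms are nondecreasing in $\tau$ because $N$ decreases. By strict log-convexity, $N(\tau-s)/N(\tau)$ is strictly increasing in $\tau$ when $s<0$, and decreasing in $\tau$ when $0<s<\tau$. So the third term, with its minus sign, is nondecreasing. The second term is positive and strictly increasing, because $W(0)>0$. If $\tau_1=0$, the third term is absent.
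\end{pf}

\begin{prop}[Monotonicity]\label{prop-mono}
Every shock profile has the properties $\mathrm{(i)}$--$\mathrm{(iii)}$ of Theorem \ref{thm-1}.
\end{prop}
\begin{pf}
\emph{Step 1. Projection onto unimodal functions.} By \eqref{eq-Nbd}, $y(\tau)=\int_\tau^\infty N\dd s$ is a decreasing bijection of $(0,\infty)$ onto itself. Define $F$ by $F(y(\tau))=\int_\tau^\infty QN\dd s$. Then $F\in C^1([0,\infty))$ is nondecreasing, and
\[
F'(y(\tau))=Q(\tau),\qquad F(0)=F'(0)=0,\qquad F'(\infty)=Q(0).
\]
Let $\underline F$ be the greatest convex minorant of $F$. It is tangent to $F$ on the contact set and affine on each component of $\{F>\underline F\}$. Hence it is of class $C^1$. From $0\le\underline F\le F$ we get $\underline F'(0)=0$, and from $F(y)/y\to Q(0)$ we get $\underline F'(\infty)=Q(0)$.

No component has the form $(0,y_2)$. On such a component $\underline F$ would vanish. For $y_2<\infty$ this forces $F=0$ on $[0,y_2]$, and for $y_2=\infty$ it forces $Q(0)=0$.

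Set $W(\tau)=\underline F'(y(\tau))$ for $\tau>0$ and $W(0)=Q(0)$. Define $W$ for $\tau<0$ by applying the same construction to $Q(-\tau)$. Then $W$ is continuous, nonnegative and unimodal. The components of the non-contact sets correspond to at most countably many disjoint bounded open intervals $A$, none of which contains $0$. The function $W$ is constant on each $A$, and $\psi:=Q-W$ vanishes outside their union. Hence $\psi$ and each $\psi_A:=\psi\mathbf 1_A$ are Lipschitz, and $|\psi'|\le|Q'|$.

\emph{Step 2. A weighted inequality.} Let $A=(\tau_1,\tau_2)\subset(0,\infty)$ be one of these intervals. By construction,
\[
\int_\tau^{\tau_2}\psi N\dd s=(F-\underline F)(y(\tau))\ge0\quad(\tau\in A),\qquad \int_A\psi N\dd s=0\quad\text{if }\tau_1>0 .
\]
Let $h$ be nondecreasing on $A$, nonnegative if $\tau_1=0$, and such that $\psi Nh\in L^1(A)$. The sets $\{h>r\}$ are right subintervals of $A$, and the sets $\{h<-r\}$ are left subintervals. Therefore
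\begin{equation}\label{eq-cheb}
\int_A\psi Nh\dd\tau=\int_0^\infty\Big(\int_{\{h>r\}}\psi N\dd\tau-\int_{\{h<-r\}}\psi N\dd\tau\Big)\dd r\ge0 .
\end{equation}
The choice $h=1/N$ gives $\int_AW\le\int_AQ$. The same holds on the negative half line by reflection. Thus $W\in L^1(\R)$. It follows that $\psi,W\in H^1(\R)$ and that $\psi=\sum_A\psi_A$ in $H^1(\R)$.

\emph{Step 3. Conclusion.} On each $A$, the function $B$ is a continuous function of $Q$, and $Q$ has the same value at both ends of $A$. So \eqref{eq-weak} gives
\[
\cE(Q,\psi_A)=-\int_ABQ'\dd\tau=0 .
\]
Lemma \ref{lem-flat} and \eqref{eq-cheb} give $\cE(W,\psi_A)\ge0$. This also holds for $A\subset(-\infty,0)$, because $\cE$ is invariant under reflection. Subtracting and summing over $A$, we obtain $\cE(\psi,\psi)\le0$. Hence $Q=W$ is unimodal.

Suppose that $Q$ is constant on a bounded open interval contained in a half line. Then $B$ is constant there, and $\cE(Q,\phi)=0$ for all test functions $\phi$ supported in that interval. By Lemma \ref{lem-flat}, a strictly increasing function would vanish identically. So $Q$ is strictly monotone on each half line, and $Q>0$.

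Now (i) and (ii) follow from \eqref{eq-branch} and \eqref{eq-mom}. Property (iii) follows from $\theta=u(1-u)$ and \eqref{eq-hot}, with $\tau_0=\inf\{\tau:u(\tau)\le1/2\}$ in case $(b)$.
\end{pf}

\subsection{$L^1$-estimate and uniqueness}

\begin{prop}[Uniqueness]\label{prop-uniq}
Any two shock profiles differ by a translation.
\end{prop}
\begin{pf}
Let $u_1,u_2$ be two profiles, with moments $Q_j,P_j$. In case $(a)$ we translate them so that $P_1(0)=P_2(0)$. In case $(b)$ we use Proposition \ref{prop-mono} to translate them so that
\[
u_j\ge\tfrac12\ \text{ on }(-\infty,0),\qquad u_j\le\tfrac12\ \text{ on }[0,\infty),\qquad j=1,2 .
\]
In both cases $u_1(\tau)$ and $u_2(\tau)$ lie on the same side of $1/2$ for every $\tau$. Put
\[
d=b(u_1)-b(u_2),\qquad f=\sgn(d)\,(Q_1-Q_2).
\]
Then $d$ vanishes only where $u_1=u_2$. So $|f|=|Q_1-Q_2|$, and $f$ is Lipschitz on every interval which contains neither a subshock nor the origin.

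We claim that $f$ has no upward jump. It is continuous wherever $Q_1=Q_2$. By symmetry it suffices to consider a point near which $Q_1<Q_2$, that is, $|u_1-u_*|>|u_2-u_*|$. Near such a point,
\[
f=\sgn(u_1-u_*)\,|Q_1-Q_2|\quad\text{where }u_1,u_2\ge\tfrac12,\qquad f=|Q_1-Q_2|\quad\text{where }u_1,u_2\le\tfrac12 .
\]
Since $u_1$ decreases, an upward jump could only occur at the origin in case $(b)$. There
\[
G(u_1(0-))=Q_1(0)<Q_2(0)=G(u_2(0))\le G(\tfrac12).
\]
As $u_1(0-)\ge1/2$ and $G$ increases on $[1/2,u_*]$, we must have $u_1(0-)>u_*$. So $f(0-)=f(0)$, and the claim is proved.

By \eqref{eq-mom}, $(Q_1-Q_2)'=K*d-d$. Almost everywhere on $\{Q_1\ne Q_2\}$ we therefore have
\[
f'\le|K*d|-|d| .
\]
Almost everywhere on $\{Q_1=Q_2\}$ both sides vanish. Using the claim and $g'=K-\delta_0$, we obtain
\begin{equation}
\big(f-g*|d|\big)'\le|K*d|-K*|d|\le0
\end{equation}
in the sense of distributions. The function $f-g*|d|$ tends to zero at $\pm\infty$. Hence $|K*d|=K*|d|$. Since $K>0$, $d$ does not change sign, and we may assume $d\ge0$.

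Now $P_1-P_2=\ell*d$ with $\ell>0$. To conclude that $d=0$, it is enough to show $P_1(0)\le P_2(0)$. In case $(a)$ this is our normalization. In case $(b)$, both $b$ and $G$ increase on $(0,1/2]$, so $Q_1\ge Q_2$ on $[0,\infty)$. Then \eqref{eq-P} gives $P_1(0)\le P_2(0)$.
\end{pf}

\subsection{Construction of the profile}

For completeness we verify that a profile exists. We use an even reflection and the maximum principle, as in \cite{ZZ}.

\begin{prop}\label{prop-exist}
There is a nonconstant admissible solution.
\end{prop}
\begin{pf}
Let $H=G-c_v\Theta$, so that $H'(v)=1-v$ and $H(u_\pm)=-c_v\theta_\pm$. Put $(u^\flat,u^\sharp)=(u_+,u_+)$ in case $(a)$ and $(u^\flat,u^\sharp)=(1-u_-,1/2)$ in case $(b)$. With $\theta^\sharp=\Theta(u^\sharp)$, we have $\theta_-\le\Theta\le\theta^\sharp$ on $[u^\flat,u_-]$.

\emph{Step 1. A problem on a bounded interval.} Let $L\ge1$ and $\varepsilon=1/L$. Let $X$ be the set of functions $Q$ on $[-L,L]$ with $Q(\pm L)=0$ and Lipschitz constant at most $\beta$. For $Q\in X$ we solve
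\[
\varepsilon v'=c_v\big(\theta-\Theta(u)\big),\qquad v(0)=u_* .
\]
Here $u$ is the projection of $v$ onto $[u^\flat,u_-]$, and $\theta$ is the projection of $\vartheta:=(Q-H(u))/c_v$ onto $[\theta_-,\theta^\sharp]$. The right-hand side is globally Lipschitz in $(v,Q)$. We extend $\theta$ to $\R$ so that it is even about both $L$ and $-L$. Since $g$ is odd, $Q\mapsto g*(\beta\theta^4)$ is a continuous map of the compact convex set $X\subset C([-L,L])$ into itself. Let $Q$ be a fixed point given by Schauder's theorem, and let $J=K*(\beta\theta^4)$.

\emph{Step 2. The projections are inactive.} The sets $\{v\ge u_-\}$ and $\{v\le u^\sharp\}$ are invariant as $\tau$ increases. In case $(b)$ so is $\{v\ge u^\flat\}$. Hence $u^\sharp<v<u_-$ on $[-L,0]$, and
\[
\vartheta(-L)=-H(u(-L))/c_v\in(\theta_-,\theta_+).
\]
Almost everywhere,
\[
c_v\vartheta'=J-\beta\theta^4-(1-u)u',\qquad u'\in\{0,v'\}.
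\]
Where $\vartheta>\theta^\sharp$, we have $J\le\beta\theta^4$ and $v'\ge0$, so $\vartheta'\le0$. In the same way $\vartheta'\ge0$ where $\vartheta<\theta_-$. Therefore $\vartheta=\theta$ on $[-L,L]$. Since $K>0$ and $\theta_-<\theta(-L)<\theta^\sharp$, we also get $\beta\theta_-^4<J<\beta(\theta^\sharp)^4$.

If $v>u_-$ somewhere, then near $L$ we have $u=u_-$ and $Q=c_v(\theta-\theta_-)\ge0$. From $Q(L)=0$ we get $Q'(L)\le0$ and $\theta(L)=\theta_-$. But then $Q'(L)=J(L)-\beta\theta_-^4>0$, a contradiction. In case $(a)$ the same argument with reversed inequalities excludes $v<u_+$. Thus $u=v$, and
\[
\varepsilon u'=Q-G(u)=c_v\big(\theta-\Theta(u)\big).
\]

\emph{Step 3. The limit $L\to\infty$.} Write $u_L,Q_L$ for these solutions. Put $w=u_L-u_*$ and $Z=\frac a3w^3+(Q_L-G_*)w$. Then $Z$ is uniformly bounded, and
\[
Z'=\varepsilon(w')^2+Q_L'w,\qquad Z=-\tfrac{2a}3w^3+\varepsilon ww' .
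\]
So $Z+\beta\tau$ is nondecreasing and $\varepsilon w'\to0$ in $L^2_{\rm loc}$. By Helly's theorem, along a subsequence $\varepsilon w'\to0$ and $u_L\to u$ almost everywhere, where $\beta\tau-\frac{2a}3(u-u_*)^3$ is nondecreasing. Then $Q_L\to g*b(u)$ locally uniformly, and the right continuous representative of $u$ is an admissible solution.

If $u$ were constant, then $Q_L\to0$ locally uniformly and $u\in\{u_-,u_+\}$. For large $L$ we would have $u_L'<0$ at every point of $[-1,1]$ where $u_L=u_*$. So $u_L>u_*$ on $[-1,0)$ and $u_L<u_*$ on $(0,1]$, which is incompatible with either limit.
\end{pf}

Together with Lemma \ref{lem-equiv} and Propositions \ref{prop-mono} and \ref{prop-uniq}, this proves Theorem \ref{thm-1}.

\subsection{Weak and strong shocks}\label{sec-34}

We return to the normalization of Theorem \ref{thm-1}, so that $Q$ is positive and unimodal. By \eqref{eq-closure} and \eqref{eq-P},
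\begin{equation}\label{eq-J}
J(\tau)-B_+=\cN Q(\tau)-3\int_\tau^\infty Q\dd s .
\end{equation}

\subsubsection{Continuity of weak profiles}

\begin{pf}[Proof of Theorem \ref{thm-2} (i)]
Let $\delta=u_--u_*$ be small. We are in case $(a)$, and $c\le-b'\le C$ on $[u_+,u_-]$ with constants independent of $\delta$. The function
\[
Y(\tau)=2G_*-Q(\tau)-Q(-\tau)=a(u(\tau)-u_*)^2+a(u(-\tau)-u_*)^2
\]
is even, increasing for $\tau>0$, and at most $2a\delta^2$. Suppose that there is a subshock, so that $Y(0)>0$. For $\tau>0$,
\[
Y'(\tau)=\big(B(\tau)-B(-\tau)\big)-\big(J(\tau)-J(-\tau)\big).
\]
The first difference lies between $c_0\sqrt Y$ and $C\sqrt Y$, for some $c_0>0$. The second is nonnegative because $B$ increases. Hence $\sqrt Y$ is Lipschitz uniformly in $\delta$, and for $\tau,z>0$,
\[
Y(\tau+z)-Y(\tau-z)\le C\min\{\tau,z\}\big(\sqrt{Y(\tau)}+\min\{z,\delta\}\big).
\]
Let $\omega(r)=\int_0^\infty N(z)\min\{z,r\}\dd z$, which tends to zero with $r$. By \eqref{eq-closure},
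\begin{align*}
J(\tau)-J(-\tau)&=3\int_{-\tau}^\tau Q\dd s+\int_0^\infty N(z)\big(Y(\tau+z)-Y(\tau-z)\big)\dd z\\
&\le C\omega(\tau)\sqrt{Y(\tau)}+C\tau\big(\delta^2+\omega(\delta)\big).
\end{align*}
Fix $\tau_1>0$ with $C\omega(\tau_1)\le c_0/2$. For small $\delta$ we get
\[
Y'\ge\frac{c_0}2\sqrt Y-\frac{c_0^2}{64}\tau\quad\text{on }(0,\tau_1].
\]
At a first point where $Y=c_0^2\tau^2/64$ this would give $Y'\ge3c_0^2\tau/64$, which is impossible. So $2a\delta^2\ge Y(\tau_1)>c_0^2\tau_1^2/64$. This is false for small $\delta$.
\end{pf}

\subsubsection{Anti-diffusion}

\begin{pf}[Proof of Theorem \ref{thm-2} (ii)]
The hypothesis says that $b'(u_+)/G'(u_+)>1+2\varepsilon$ for some $\varepsilon>0$. Suppose that $J\le B_+$ for all large $\tau$. Then $Q'\le B_+-B\le-(1+2\varepsilon)Q$ for large $\tau$, and so $Q(\tau)\le C\ee^{-(1+2\varepsilon)\tau}$ for $\tau\ge0$.

The integrand of $\cN Q(\tau)$ is nonnegative for $z<\tau$. Hence \eqref{eq-J} and \eqref{eq-Nbd} give, for $\tau\ge1$,
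\[
J(\tau)-B_+\ge N(\tau+1)\int_{-1}^0Q\dd s-CQ(2\tau)-3\int_\tau^\infty Q\dd s\ge c\,\ee^{-(1+\varepsilon)\tau}-C\ee^{-(1+2\varepsilon)\tau}.
\]
The right-hand side is positive for large $\tau$, a contradiction.
\end{pf}

\subsubsection{The precursor of a strong shock}

We now assume the hypotheses of Theorem \ref{thm-2} (iii) and take $\beta$ large. All constants depend only on $\gamma$ and $M_0$. The condition on $M_0$ gives $2u_*-1<u_+\le1-u_*-c$. Thus
\begin{equation}\label{eq-gap}
\theta_+\ge c,\qquad \Theta(u_*)-\theta_+\ge c,\qquad 1-2u_+\ge c .
\end{equation}
We write $Q_0=Q(0)\le C$ and $\Lambda=B_++\frac12Q_0\log\beta$.

\begin{lem}\label{lem-step}
The profile has a subshock, and $B(0-)\le\Lambda+C$. Moreover,
\begin{equation}\label{eq-Q0}
u(0-)=1-u_++O\Big(\frac{\log\beta}{\beta}\Big),\qquad Q_0=\frac{1-2u_+}2+O\Big(\frac{\log\beta}{\beta}\Big),
\end{equation}
and for all $r>0$,
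\begin{equation}\label{eq-step}
\int_0^\infty Q\dd s\le\frac C\beta,\qquad Q(r)\le\frac{C}{\beta r},\qquad 0\le Q_0-Q(-r)\le C\,\frac{\log\beta+r}{\beta}.
\end{equation}
\end{lem}
\begin{pf}
For $\tau>0$ we have $u_+<u<u_*$. The concavity of $\Theta$ and \eqref{eq-gap} give $\theta-\theta_+\ge c(u-u_+)\ge cQ$. Together with \eqref{eq-J}, this yields
\[
c\beta Q\le B-B_+\le\cN Q-Q',\qquad \tau>0 .
\]
We integrate over $(0,T)$ and use $|\int_0^T(Q(\tau-z)-Q(\tau+z))\dd\tau|\le2zQ_0$. Letting $T\to\infty$ proves the first bound in \eqref{eq-step}. The second follows since $Q$ decreases on $(0,\infty)$.

By \eqref{eq-mom} and \eqref{eq-Nbd},
\begin{equation}\label{eq-NQ}
|\cN Q|\le\int_0^\infty N(z)\min\{2\beta z,Q_0\}\dd z\le\tfrac12Q_0\log\beta+C .
\end{equation}
For $\tau<0$ we have $Q'\ge0$, that is, $B\le J$. So \eqref{eq-J} gives $B(0-)\le\Lambda+C$. By \eqref{eq-gap} this is less than $b(u_*)$ for large $\beta$. Hence $u(0-)>u_*$, and there is a subshock.

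Since $B$ increases on $(-\infty,0)$, we obtain from \eqref{eq-J} and \eqref{eq-NQ} that
\begin{equation}\label{eq-low}
B(-r)\ge\int_{-r-1}^{-r}(J-Q')\dd\tau\ge B_+-C(\log\beta+r).
\end{equation}
Thus $\theta(0-)=\theta_++O(\beta^{-1}\log\beta)$, and
\[
c\beta\big(\theta(0-)-\theta(-r)\big)\le B(0-)-B(-r)\le C(\log\beta+r).
\]
On $[u_*,1]$ we have $|\Theta'|\ge2u_*-1$, so $u$ and $G(u)$ are Lipschitz functions of $\theta$ there. This proves the last bound in \eqref{eq-step}. It also proves \eqref{eq-Q0}, because $1-u_+>u_*$, $\Theta(1-u_+)=\theta_+$, and
\[
G(1-u_+)=a(2u_*-1)(1-2u_+)=\frac{1-2u_+}2 .
\]
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm-2} (iii)]
We first show that $B(0-)\ge\Lambda-C$. Let $0\le r\le1$ and $z_0=2(r+1/\beta)\le4$. By \eqref{eq-step} and \eqref{eq-mom},
\[
Q(-r-z)-Q(-r+z)\ge
\begin{cases}
-\min\{2\beta z,\ C\beta^{-1}\log\beta\},& z\le z_0,\\[1mm]
Q_0-C\beta^{-1}(\log\beta+z)-C(\beta z)^{-1},& z\ge z_0 .
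\end{cases}
\]
We multiply by $N(z)$ and integrate. The range $z\le z_0$ contributes at least $-C\beta^{-1}\log^2\beta$. By \eqref{eq-Nbd}, the range $z\ge z_0$ contributes at least $\frac12Q_0\log(1/z_0)-C$. Hence \eqref{eq-J} gives
\begin{equation}\label{eq-Jlow}
J(-r)\ge\Lambda-C-C\log(1+\beta r),\qquad 0\le r\le1 .
\end{equation}
On $[-1,0)$ we have $u>u_*$ and $J\ge B$, and \eqref{eq-low} gives $\theta\ge c$. Therefore
\[
B'=\frac{b'(u)}{G'(u)}(J-B)\ge c\beta(J-B).
\]
Integrating this inequality and using \eqref{eq-Jlow}, we find
\[
B(0-)-\Lambda\ge\ee^{-c\beta}\big(B(-1)-\Lambda\big)+\int_0^1c\beta\,\ee^{-c\beta r}\big(J(-r)-\Lambda\big)\dd r\ge-C .
\]
With Lemma \ref{lem-step} we get $B(0-)=\Lambda+O(1)$. Now \eqref{eq-over} follows from \eqref{eq-Q0} and \eqref{eq-gap}.

Next let $\tau$ range over a compact subset of $\R\setminus\{0\}$. By \eqref{eq-step}, $Q-Q_0\mathbf 1_{(-\infty,0)}$ is bounded and tends to zero locally uniformly away from the origin. For $z<|\tau|/2$ we have
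\[
|Q(\tau-z)-Q(\tau+z)|\le\min\{2\beta z,\ C'\beta^{-1}\log\beta\},
\]
where $C'$ also depends on the compact set. So this range contributes $o(1)$ to $\cN Q(\tau)$. From \eqref{eq-J} we obtain, uniformly on the compact set,
\[
J(\tau)-B_+=Q_0\Big(\int_{|\tau|}^\infty N\dd z+3\min\{\tau,0\}\Big)+o(1).
\]
Fix $\tau\ne0$ and $0<\eta<|\tau|$. The averages of $J-B=Q'$ over $[\tau-\eta,\tau]$ and $[\tau,\tau+\eta]$ tend to zero. For large $\beta$, $B$ is monotone on $[\tau-\eta,\tau+\eta]$; when $\tau>0$, this holds because \eqref{eq-step} forces $u<1/2$ there. Hence $B(\tau)$ lies between its averages over the two intervals. Letting $\beta\to\infty$ and then $\eta\to0$, we obtain \eqref{eq-outer}.

Finally, $u_+\to\frac{\gamma-1}{\gamma+1}$ as $M\to\infty$. By \eqref{eq-Q0}, $u(0+)=2u_*-u(0-)\to\frac{2(\gamma-1)}{\gamma+1}$ when also $\beta\to\infty$. Therefore
\[
\frac{\theta(0+)}{\theta_+}\to\frac{2(\gamma-1)(3-\gamma)}{2(\gamma-1)}=3-\gamma .
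\]
This completes the proof of Theorem \ref{thm-2}.
\end{pf}

\end{document}
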